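\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{{\cal O}}
\newcommand{\cD}{{\cal D}}
\begin{document}

\begin{center}
{\large\bf INCLUSIVE $B$ DECAY RATES AND STRUCTURE FUNCTIONS\\
FROM EUCLIDEAN CORRELATORS:\\
RATES OF CONVERGENCE FROM LOCALITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the lepton spectrum in inclusive semileptonic $B$ decays, the
rate above a cut on the lepton energy and the total rate can be computed
from $N$ time slices of a Euclidean correlator with errors $O(N^{-2})$,
$O(N^{-3})$ and $O(N^{-5})$. The observables are unsmeared and the quark
masses are finite. We assume the general principles of local field theory,
but neither duality nor any regularity of the hadronic mass spectrum.
Correlators known to accuracy $\varepsilon$ give errors of order
$\ln^{-\alpha}(1/\varepsilon)$, with $\alpha=2,3,5$, and we prove that these
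powers are optimal. The method also applies to weighted integrals of the
photon spectrum, and of structure functions at a sharp value of $Q^2$.
\end{abstract}

\section{Introduction}

This paper gives a method, with proven error estimates, for computing the
inclusive semileptonic rates of a heavy meson from Euclidean correlation
functions. It covers the end-point of the lepton spectrum, which is used to
measure $|V_{ub}|$. Aglietti et al.~\cite{aglietti} showed that, at leading
power in the heavy mass and assuming quark-hadron duality, a Euclidean
correlator of two currents is the Laplace transform of the shape function
$\tilde f(k_+)$. They proposed to unfold this transform and insert the result
in the parton-model spectrum. Later work removed the heavy-mass expansion, at
the price of a smearing which has to be extrapolated away. To our knowledge,
no rate of convergence to the physical observables has been derived from
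first principles.

Let $G(t,\vec p)$ be the correlator of two weak currents in the $B$ meson.
Suppose that it is known with error at most $\varepsilon$ at
$t=\tau,2\tau,\dots,N\tau$, on a finite grid of momenta. Our main result is an
explicit linear combination $\cO_N$ of these data such that
\begin{equation}\label{main}
|\cO-\cO_N|\le C\left(N^{-\alpha}+6^N\varepsilon\right),\qquad
\alpha=\begin{cases}
2 & \mbox{for } \cO=d\Gamma/dE,\\
3 & \mbox{for } \cO=\Gamma(E>E_0),\\
5 & \mbox{for } \cO=\Gamma .
\end{cases}
\end{equation}
Here $E$ is the energy of the charged lepton. The grid needs only $O(N^\eta)$
points in each direction, for any fixed $\eta>0$. The choice
$N=\lfloor\frac12\ln(1/\varepsilon)\rfloor$ gives an error
$O(\ln^{-\alpha}(1/\varepsilon))$, and no method can guarantee a higher power
under our hypotheses. By comparison, bounds on $\Gamma$ which use only
positivity shrink no faster than $1/N$.

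The gain comes from relating different recoil momenta, which existing
reconstructions treat one at a time. However irregular the hadronic tensor is
as a function of the invariant mass, locality forces it to be smooth along
each mass shell. We can therefore integrate over the recoil at fixed mass
before inverting the Laplace transform. This integration removes the step at
the boundary of phase space.

Section~\ref{sec:rates} collects the formulae for the rates, reviews earlier
methods and computes the kernels at fixed mass. In section~\ref{sec:tensor} we
prove the smoothness of the hadronic tensor. In section~\ref{sec:impl} we
construct $\cO_N$, prove eq.~(\ref{main}) and discuss its use in simulations.
Section~\ref{sec:limits} contains the lower bounds.

\section{Inclusive decay rates}\label{sec:rates}

We take the meson at rest, $P=(M,\vec 0)$, and neglect lepton masses and
electromagnetic corrections. The final hadrons have total momentum $p$ and
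invariant mass $m=\sqrt{p^2}$, and $q=P-p$. For $J^\mu=\bar u\gamma^\mu P_Lb$
or $\bar c\gamma^\mu P_Lb$, with covariantly normalised states, the hadronic
tensor is
\begin{equation}
W^{\mu\nu}(p)=\langle P|J^{\mu\dagger}(0)\,\delta^4(\hat P-p)\,J^\nu(0)|P\rangle_c .
\end{equation}
The subscript means that the vacuum expectation value of the two currents is
subtracted. If $\ell$ and $k$ are the momenta of the lepton and the neutrino,
\begin{equation}\label{rate}
\Gamma=c_0\int\frac{d^3\ell}{2\ell^0}\frac{d^3k}{2k^0}\,
L_{\mu\nu}(\ell,k)\,W^{\mu\nu}(P-\ell-k),\qquad
c_0=\frac{G_F^2|V|^2}{\pi^2M}.
\end{equation}
Here $V$ is the CKM element and
$L_{\mu\nu}=\ell^\rho k^\sigma\,{\rm tr}(\gamma_\rho\gamma_\nu P_L\gamma_\sigma\gamma_\mu P_L)$.
A ratio of Euclidean four- and two-point functions gives~\cite{aglietti}
\begin{equation}\label{G}
G^{\mu\nu}(t,\vec p)=e^{-Mt}\!\int\!\frac{d^3x}{(2\pi)^3}\,e^{-i\vec p\cdot\vec x}
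\langle P|J^{\mu\dagger}(t,\vec x)J^\nu(0)|P\rangle_c
=\int dp^0\,e^{-tp^0}W^{\mu\nu}(p).
\end{equation}
Integrating eq.~(\ref{rate}) over the leptons at fixed $q$, one finds
\begin{equation}\label{step}
\Gamma=\frac{\pi c_0}{3}\int d^4p\;\theta(q^0)\,\theta(q^2)\,
(q_\mu q_\nu-q^2g_{\mu\nu})\,W^{\mu\nu}(p).
\end{equation}
At fixed $\vec p$ this kernel has a step at $p^0=M-|\vec p|$.

The modern approach~\cite{hash17,hmr,gh} does not rely on duality. In its
current form one smooths the step over a width $\sigma$ and approximates the
kernel by a polynomial in $e^{-\tau p^0}$~\cite{gh,hlt}. One then extrapolates
to $\sigma=0$ and integrates over $\vec p$. This has produced results for
$D_s$ and $B_s$ decays~\cite{etmD,keller,etmB}. The asymptotic formulae for
$\sigma\to0$ in ref.~\cite{etmD} rest on the working assumption that the
continuum is analytic near the step. As $\vec p$ varies, however, the step
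passes through every threshold. Whether the usual extrapolation in $\sigma^2$
is justified depends on the spectrum~\cite{hash26}.

Positivity of the spectral measure gives rigorous bounds without such an
assumption~\cite{lawrence,boot,mutzel}; their width is examined in
section~\ref{sec:limits}. The logarithmic resolution of the Laplace transform
is well known~\cite{hash26,bgs}. Axiomatic approximations of scattering
amplitudes by Euclidean correlators were obtained in refs.~\cite{bf,pt}. A
different route to the shape function of the effective theory, through
large-momentum factorisation, is proposed in ref.~\cite{quasi}.

We do the integrals in the opposite order. Let $\kappa[F](m)$ be the value
that an observable would take if all final states had mass $m$, that is, for
\begin{equation}\label{shell}
W^{\mu\nu}(p)=F^{\mu\nu}(\vec p)\,\delta\big(p^0-\sqrt{m^2+\vec p^{\,2}}\big)
=2p^0F^{\mu\nu}(\vec p)\,\theta(p^0)\,\delta(p^2-m^2),
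\end{equation}
with $F$ smooth. Put $R=P-\ell$ and $s=R^2=M^2-2ME$, and let $\Lambda_R$ be
the pure boost from rest to the velocity of $R$. Write $\hat\ell$, $\hat k$
for null vectors of unit energy, and $x_+=\max(x,0)$. The mass-shell condition
gives
\[
k=\frac{s-m^2}{2\sqrt s}\,\Lambda_R\hat k,\qquad
\int\frac{d^3k}{2k^0}\,\theta(p^0)\,\delta(p^2-m^2)\,(\cdots)
=\frac{(s-m^2)_+}{8s}\int d\Omega_k\,(\cdots),
\]
where $p=R-k$. Since $L$ is bilinear, the kernel of $d\Gamma/dE$ is
\begin{align}
\kappa[F](m)&=E^2(s-m^2)_+^2\;h(E,m),\label{kspec}\\
h(E,m)&=\frac{c_0}{16\,s^{3/2}}\int d\Omega_\ell\,d\Omega_k\;p^0\,
L_{\mu\nu}(\hat\ell,\Lambda_R\hat k)\,F^{\mu\nu}(\vec p).\nonumber
\end{align}
The function $h$ is smooth for $s>0$.

Now let $E_m=(M^2-m^2)/2M$, so that $s-m^2=2M(E_m-E)$. We integrate over
$E=E_0+u(E_m-E_0)$, with $0\le u\le1$. For $\Gamma(E>E_0)$ this gives
\begin{equation}\label{kcut}
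\kappa[F](m)=4M^2(E_m-E_0)_+^3\int_0^1du\,(1-u)^2E^2\,h(E,m).
\end{equation}
For $E_0=0$ the factor $E^2=u^2E_m^2$ supplies two more powers:
\begin{equation}\label{ktot}
\kappa[F](m)=4M^2(E_m)_+^5\int_0^1du\,u^2(1-u)^2\,h(uE_m,m).
\end{equation}
Each of the three kernels therefore has the form
\begin{equation}\label{form}
\kappa[F](m)=(m_*-m)_+^\alpha\;g[F](m).
\end{equation}
The exponent $\alpha$ is that of eq.~(\ref{main}), and $m_*^2$ equals
$M^2-2ME$, $M^2-2ME_0$ and $M^2$ respectively. Away from $m=0$, the factor
$g[F]$ is smooth up to $m_*$. Its $j$-th derivative involves at most $j$
derivatives of $F$. The exponent $5$ is the familiar Sargent law.

These formulae are useful only if the sum over all states of a given mass is
smooth in $\vec p$, with bounds that can be summed over the masses. We prove
this next.

\section{The hadronic tensor at fixed invariant mass}\label{sec:tensor}

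We make three assumptions.
\begin{itemize}
\item[(H1)] The current $J$ and a spinless interpolating field $\Phi$ are
relatively local fields which satisfy the Wightman axioms~\cite{sw}, with
vacuum $\Omega$.
\item[(H2)] The meson mass $M>0$ is an isolated point in the mass spectrum of
$\Phi\Omega$. The states $J\Omega$ have mass at least $m_J>0$. Lowering $m_J$
if necessary, we take $m_J\le M$.
\item[(H3)] $W$ is supported in $p^0>0$, $m\ge m_0$, for some $m_0>0$. At fixed
$\vec p$ it is a tempered distribution in $p^0$, which depends continuously on
$\vec p$.
\end{itemize}
These express locality, the stability of the meson under strong interactions,
the mass gap, and the existence of the spectral representation~(\ref{G}). They
are the properties expected of QCD for the $\bar B^0$ and the $\bar B_s$.

Define
\[
S=\Big\{r:\ r^0\ge\sqrt{m_J^2+\vec r^{\,2}}\Big\},\qquad
\cD=\{p:\ p^0>0,\ p^2>0,\ p-P\notin S\}.
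\]
The open set $\cD$ contains the decay region with $m>0$, including its
boundary and the point $q=0$. It also contains the region of spacelike $q$.
The subtracted vacuum term vanishes on $\cD$.

We use $(m,\vec p)$ as coordinates on $\cD$. Fix a smooth function $\chi$ with
compact support in $\cD$, and a cube $|p^i|<\pi\rho$ which contains the spatial
momenta of this support. For $n\in\mathbb Z^3$ put
$e_n(\vec p)=e^{in\cdot\vec p/\rho}$ and $|n|=\max_i|n_i|$. Lorentz indices
are suppressed where no confusion can arise.

\medskip\noindent{\bf Proposition 1.} {\it There are finite complex measures
$w_n(dm)$ such that, in the cube,
\begin{equation}\label{fourier}
\chi W\,d^4p=\sum_nw_n(dm)\,e_n(\vec p)\,d^3p,\qquad
\sum_n(1+|n|)^r\,\|w_n\|<\infty\quad\mbox{for all }r .
\end{equation}
Here $\|\cdot\|$ is the total variation.}
\medskip

Nothing is claimed about the dependence on $m$, which may contain stable
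particles, thresholds and arbitrarily narrow resonances. The statement is
related to the classical analyticity of absorptive parts in the external
masses at fixed energy~\cite{classic}. What we need is the bound in total
variation. The proof has three steps, the first of which is a standard device
of scattering theory~\cite{ruelle}.

\medskip\noindent{\it Step 1: locality.}
Let $\Delta\subset\cD$ be a compact neighbourhood of the support of $\chi$.
The smeared current $J(g)$ transfers momentum $r$ with weight $\tilde g(r)$.
Choose $\tilde g$ smooth, compactly supported outside $S$, and equal to $1$
near $\Delta-P$. By (H2), $J(g)\Omega=0$.

Since the mass shell is isolated, there is a Schwartz function $f$ with
\[
\Phi(f)\Omega=\int d^3P'\,\psi(\vec P')\,|P'\rangle ,
\]
where $\psi$ is smooth, compactly supported and equal to $1$ near the origin.
Let $f_{\vec x}$ be the spatial translate of $f$, and consider
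\begin{equation}
\xi(\vec x)=J(g)\Phi(f_{\vec x})\Omega=[J(g),\Phi(f_{\vec x})]\,\Omega .
\end{equation}
Cut $f$ and $g$ smoothly into an inner part, supported within Euclidean
distance $|\vec x|/5$ of the origin, and an outer part. The two inner parts do
not contribute to the commutator, by locality. The Schwartz seminorms of the
outer parts decrease faster than any power of $|\vec x|$. By temperedness, the
translation costs only a fixed power. Hence $\|\xi(\vec x)\|$ decreases faster
than any power.

The Fourier transform of $\xi$ is $\psi(\vec P')J(g)|P'\rangle$. It is
therefore a $C^\infty$ function of $\vec P'$ with values in the Hilbert space.
If $\Pi(\Delta)$ is the spectral projector of $\hat P$, the vectors
\begin{equation}
\Psi^\mu(P')=\Pi(\Delta)\,J^\mu(g)|P'\rangle
\end{equation}
are $C^\infty$ in norm for $P'$ near $P$. They do not depend on the choice of
$g$, because a test function whose transform vanishes near $\Delta-P$ cannot
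carry a momentum near $P$ into $\Delta$. They are thus the precise meaning of
$\Pi(\Delta)J^\mu(0)|P'\rangle$. On $\Delta$, the tensor $W^{\mu\nu}$ is the
finite measure $\langle\Psi^\mu(P),\Pi(\cdot)\Psi^\nu(P)\rangle$.

\medskip\noindent{\it Step 2: covariance.}
Let $\varphi$ be a smooth function supported in the support of $\chi$. For
Lorentz transformations $\Lambda$ near the identity we have
\[
\varphi(\Lambda^{-1}\hat P)=U(\Lambda)\varphi(\hat P)U(\Lambda)^{-1},\qquad
U(\Lambda)^{-1}J^\nu(0)|P\rangle=\Lambda^\nu{}_{\nu'}J^{\nu'}(0)|\Lambda^{-1}P\rangle .
\]
It follows that
\begin{equation}\label{cov}
\int d^4p\;\varphi(\Lambda^{-1}p)\,W^{\mu\nu}(p)=
\Lambda^\mu{}_{\mu'}\Lambda^\nu{}_{\nu'}\,
\big\langle\Psi^{\mu'}(\Lambda^{-1}P),\,\varphi(\hat P)\,\Psi^{\nu'}(\Lambda^{-1}P)\big\rangle .
\end{equation}
On the right-hand side $\Lambda$ no longer acts on $\varphi$. By Step 1, each
derivative of this side with respect to $\Lambda$ is bounded by a constant
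times $\sup|\varphi|$.

On the left-hand side, the derivative along a boost is the vector field
\[
X_i=p^0\frac{\partial}{\partial p^i}+p^i\frac{\partial}{\partial p^0}
=p^0\,\frac{\partial}{\partial p^i}\Big|_m .
\]
Take for $\Lambda$ a product of $r$ boosts and differentiate once in each
rapidity. We obtain
\begin{equation}\label{boost}
\Big|\int d^4p\;W\,X_{i_1}\cdots X_{i_r}\varphi\Big|\le C_r\sup|\varphi| .
\end{equation}

\medskip\noindent{\it Step 3: Fourier coefficients.}
Let $\partial^\beta$ be any derivative in $\vec p$ at fixed $m$. By the
Leibniz rule, $\chi\,\partial^\beta\varphi$ is a finite sum of terms
$X_{i_1}\cdots X_{i_r}(\chi'\varphi)$. Each $\chi'$ is smooth and supported in
the support of $\chi$. Eq.~(\ref{boost}) therefore gives, for every smooth
$\varphi$,
\[
\Big|\int d^4p\;W\chi\,\partial^\beta\varphi\Big|\le C_\beta\sup|\varphi| .
\]
Define $w_n$ by
\[
\int a(m)\,w_n(dm)=(2\pi\rho)^{-3}\int d^4p\;W\chi\,a(m)\,e_{-n}(\vec p).
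\]
The choice $\varphi=a(m)e_{-n}(\vec p)$ shows that $|n^\beta|\,\|w_n\|$ is
bounded in $n$, for every $\beta$. The series in eq.~(\ref{fourier}) thus
converges as claimed. Its sum has the same Fourier coefficients as $\chi W$,
so the two are equal. This proves the proposition. Both sides are continuous
in $\vec p$, so the equality also holds at each fixed $\vec p$.

\medskip
We apply this to the rates. By (H3) we may multiply $\kappa[F]$ by a smooth
function which vanishes for $m\le m_0/2$ and equals $1$ for $m\ge m_0$. The
observable then involves only a compact subset of $\cD$, and we take $\chi=1$
near this set. With $\kappa_n=\kappa[e_n]$, eq.~(\ref{fourier}) gives
\begin{equation}\label{obs}
\cO=\sum_n\int\kappa_n(m)\,w_n(dm).
\end{equation}
For $d\Gamma/dE$ the series converges uniformly in $E$, and its integrals are
the partial rates. The spectrum is therefore a continuous function, given
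pointwise by eq.~(\ref{obs}).

We say that an observable of the form (\ref{obs}) has {\it order} $\alpha\ge1$
if the $\kappa_n$ vanish outside a fixed interval, have a Lipschitz derivative
of order $\alpha-1$, and obey
\begin{equation}\label{order}
\max_{j\le\alpha}\|\kappa_n^{(j)}\|_\infty\le A\,(1+|n|)^\alpha .
\end{equation}
By eq.~(\ref{form}), the three semileptonic observables have orders $2$, $3$
and $5$. For the first two, $A$ can be chosen independent of $E$ and $E_0$.

The same formalism covers radiative decays and deep inelastic scattering
(DIS), since the proof holds for any covariant local field $J$ with finitely
many components. For the magnetic operator in $B\to X_s\gamma$ one has $q^2=0$
and $|\vec p|=E_\gamma=E_m$. At leading power this spectrum measures the shape
function at $k_+=M-2E_\gamma=m^2/M$. For DIS on a spinless stable target at
fixed $Q^2=-q^2>0$,
\[
p^0=\frac{m^2+M^2+Q^2}{2M},\qquad \vec p^{\,2}=(p^0-M)^2+Q^2,\qquad
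x=\frac{Q^2}{m^2-M^2+Q^2}.
\]
In both cases $|\vec p|$ is a smooth positive function of $m$.

Integrate the photon spectrum, or a structure function, against a weight with
compact support in $E_\gamma>0$ or $x>0$. The kernel $\kappa[F](m)$ is then the
weight times an angular integral of $F$ with smooth coefficients. If the
weight has a Lipschitz derivative of order $\alpha-1$, the observable has
order $\alpha$. For a $C^\infty$ weight, eq.~(\ref{main}) will hold for every
$\alpha$. No smearing or integration over $Q^2$ is required, in contrast with
the integrated cross sections of ref.~\cite{fukaya}.

\section{Implementation of the method on Euclidean data}\label{sec:impl}

Fix a time step $\tau$ in physical units and a number $0<\eta\le1$. Put
$N_p=\lceil N^\eta\rceil$ and take the momenta
\[
\vec p_j=\frac{2\pi\rho\,j}{2N_p+1},\qquad j\in\mathbb Z^3,\quad |j|\le N_p .
\]
By (H3) and the uniform boundedness principle, there are $B$ and $d$ such that,
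throughout the cube,
\begin{equation}\label{temp}
\Big|\int dp^0\,W(p^0,\vec p)\,\varphi(p^0)\Big|\le
B\,\max_{i\le d}\,\sup_{p^0\ge0}\,(1+p^0)^d\,|\varphi^{(i)}(p^0)| .
\end{equation}
The theory enters our estimates only through $d$ and the finite number
\begin{equation}\label{norm}
\|W\|=B+\sum_n(1+|n|)^{\alpha+\alpha/\eta}\,\|w_n\| .
\end{equation}

The construction has three stages. First, we remove the high frequencies in
$m$. Let $\delta_1$ be a function whose Fourier transform is smooth, supported
in $[-1,1]$ and equal to $1$ near the origin. Put
$\delta_\lambda(m)=\lambda\delta_1(\lambda m)$ and
$\kappa_n^\lambda=\delta_\lambda*\kappa_n$. Introduce an angle by
$e^{-\tau p^0}=\cos^2(\theta/2)$, and choose
\begin{equation}\label{lambda}
\lambda=\frac{N}{2v},\qquad
v=\max_{{\rm supp}\,\chi}\left|\Big(\frac{\partial m}{\partial\theta}\Big)_{\vec p}\right| .
\end{equation}

Second, we assign to each momentum the kernel
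\begin{equation}\label{Kj}
K_j(p^0)=\frac{\chi(m,\vec p_j)}{(2N_p+1)^3}\sum_{|n|\le N_p}
\kappa_n^\lambda(m)\,e_{-n}(\vec p_j),\qquad m^2=(p^0)^2-\vec p_j^{\;2},
\end{equation}
extended by zero outside the support of $\chi$. This amounts to interpolating
$W$ between the grid points at fixed $m$.

Third, as in ref.~\cite{gh}, we expand in Chebyshev polynomials:
\[
e^{\tau p^0}K_j=\sum_{l\ge0}b_{jl}\,T_l(2e^{-\tau p^0}-1),\qquad
T_l(2y-1)=\sum_{i=0}^l t_{li}\,y^i .
\]
With $G_{\rm data}$ the measured correlator, we define
\begin{equation}\label{est}
\cO_N=\sum_{|j|\le N_p}\ \sum_{l<N}\ \sum_{i\le l}\,b_{jl}\,t_{li}\;
G_{\rm data}\big((i+1)\tau,\vec p_j\big).
\end{equation}
The coefficients are purely kinematic.

\medskip\noindent{\bf Theorem 1.} {\it Assume (H1)--(H3), and let $\cO$ have
order $\alpha$. If each component of $G_{\rm data}$ differs from $G$ by at most
$\varepsilon$, then
\[
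|\cO-\cO_N|\le C\left(\|W\|\,N^{-\alpha}+6^N\varepsilon\right).
\]
The constant $C$ depends only on $A,\alpha,d,\tau,\eta,\rho$ and the fixed
cut-off functions.}
\medskip

To prove the theorem we bound four errors in turn.

\medskip\noindent{\it (i) Smoothing in the mass.}
The function $\delta_1$ has unit integral and vanishing higher moments.
Taylor's formula and eq.~(\ref{order}) give
\begin{equation}\label{e1}
\|\kappa_n-\kappa_n^\lambda\|_\infty\le C\lambda^{-\alpha}(1+|n|)^\alpha,\qquad
\|\kappa_n^\lambda\|_\infty\le C(1+|n|)^\alpha .
\end{equation}
Replacing $\kappa_n$ by $\kappa_n^\lambda$ in eq.~(\ref{obs}) therefore costs
at most $C\|W\|N^{-\alpha}$.

\medskip\noindent{\it (ii) Sampling in the momentum.}
Let $[n]$ be the representative of $n$ modulo $2N_p+1$ with $|[n]|\le N_p$.
Eq.~(\ref{fourier}) and the orthogonality of the $e_n$ on the grid give
\begin{equation}
\sum_j\int dp^0\,K_j(p^0)\,W(p^0,\vec p_j)=\sum_n\int\kappa^\lambda_{[n]}(m)\,w_n(dm).
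\end{equation}
We have $[n]=n$ for $|n|\le N_p$, and $|[n]|\le|n|$ in all cases. The
difference from $\sum_n\int\kappa_n^\lambda\,w_n(dm)$ is thus at most
\[
C\sum_{|n|>N_p}(1+|n|)^\alpha\|w_n\|\le C\|W\|N_p^{-\alpha/\eta}\le C\|W\|N^{-\alpha}.
\]

\medskip\noindent{\it (iii) Truncation in time.}
The ratio $K_j/\chi$ is a superposition of waves $e^{i\omega m}$ with
$|\omega|\le\lambda$. Their total absolute weight is at most
$C\lambda N_p^\alpha$. Each wave contributes to $b_{jl}$ through the integrals
\[
\int_0^\pi d\theta\;e^{\tau p^0}\chi\;e^{i(\omega m\pm l\theta)} .
\]
The amplitude is smooth and supported inside $(0,\pi)$, uniformly in
$\vec p_j$. For $l\ge N$, eq.~(\ref{lambda}) shows that the derivative of the
phase has modulus at least $l/2$. Its higher derivatives are $O(l)$. Repeated
integration by parts gives, for every $r$,
\begin{equation}
|b_{jl}|\le C_r\,\lambda N_p^\alpha\,l^{-r}\qquad(l\ge N).
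\end{equation}
The omitted part of $K_j$ is
$e^{-\tau p^0}\sum_{l\ge N}b_{jl}T_l(2e^{-\tau p^0}-1)$. We have
$|T_l^{(i)}|\le l^{2i}$ on $[-1,1]$, so its seminorm in eq.~(\ref{temp}) is at
most $C\sum_{l\ge N}l^{2d}|b_{jl}|$. Summing over the $O(N^3)$ momenta, we find
an error at most $C_rBN^{-r}$ for every $r$. This step includes all states of
high energy, for which only temperedness is needed.

\medskip\noindent{\it (iv) Errors in the data.}
The $t_{li}$ alternate in sign, so
$\sum_i|t_{li}|=T_l(3)\le(3+\sqrt8)^l$. Also $|b_{jl}|\le CN_p^\alpha$ for all
$l$. The errors in the data change $\cO_N$ by at most
\[
CN_p^{\alpha+3}(3+\sqrt8)^N\varepsilon\le C'\,6^N\varepsilon .
\]
This completes the proof. For $N=\lfloor\frac12\ln(1/\varepsilon)\rfloor$ one
has $6^N\varepsilon\le\varepsilon^{1/10}$, and the total error is
$O(\ln^{-\alpha}(1/\varepsilon))$.

\medskip
For almost every lepton energy the convergence is faster by one power. By
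Proposition 1, errors (ii) and (iii) fall faster than any power of $N$, so we
need only refine (i). Let $\bar\kappa_n$ be the smooth continuation of
eq.~(\ref{form}) from the side of $m_*$ on which $m$ lies. Smoothing changes it
by $O(\lambda^{-\alpha-2})$. The difference $\kappa_n-\bar\kappa_n$, evaluated
at $m-y$, vanishes for $|y|<|m-m_*|$ and is $O(|y|^\alpha)$ otherwise. Hence
\[
|\kappa_n-\kappa_n^\lambda|(m)\le C(1+|n|)^{\alpha+2}\lambda^{-\alpha}
\left[(1+\lambda|m-m_*|)^{-2}+\lambda^{-2}\right].
\]
We integrate this against the $w_n$, using the finite measure
$\mu=\sum_n(1+|n|)^{\alpha+2}|w_n|$. The result is $O(\lambda^{-\alpha-1})$
whenever $\mu([m_*-y,m_*+y])=O(y)$. By Lebesgue's differentiation theorem this
holds for almost every $m_*$. With exact data the error is therefore
$O(N^{-3})$ for the spectrum at almost every $E$, and $O(N^{-4})$ for the
partial rate at almost every $E_0$. For the total rate it is $O(N^{-6})$ if
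$\mu$ has bounded density near $m=M$.

We close this section with the practical aspects. Eq.~(\ref{est}) uses the
same kind of correlators as refs.~\cite{etmD,keller,etmB}; only the kernels
change. At fixed $N_p$ these have no step even for $\lambda=\infty$. For the
total rate they are four times continuously differentiable, and they can be
passed to any linear reconstruction algorithm. The price is that only the sum
over $j$ has a physical meaning. Treating the ground state separately by
exclusive methods~\cite{frontier} exploits the smoothness of form factors for
one mass, whereas eq.~(\ref{Kj}) does so for all masses at once.

The number $\varepsilon$ must include discretisation, finite-volume and
excited-state effects on $G$, as well as the statistical error. We have proved
that $\|W\|$ is finite, but we have not evaluated it in QCD, and we claim no
uniformity as $M\to\infty$. Theorem 1 therefore gives a rate of convergence,
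and a numerical error bar would require an estimate of this constant.

\section{Limits on the attainable accuracy}\label{sec:limits}

We first show that the powers of $\ln(1/\varepsilon)$ cannot be improved, even
if all times $t\ge\tau$ and all momenta are available.

\medskip\noindent{\bf Theorem 2.} {\it Let $\cO$ be one of the three
observables in eq.~(\ref{main}), with $m_*>m_0$ and with $E$ or $E_0$ positive.
There is a constant $c>0$ with the following property. For every small
$\varepsilon$ there are two theories which satisfy (H1)--(H3) with
$\|W\|\le1$, whose correlators differ by at most $\varepsilon$ for all
$t\ge\tau$ and all $\vec p$, and whose values of $\cO$ differ by at least
$c\ln^{-\alpha}(1/\varepsilon)$.}
\medskip

The same data are then admissible for both theories, and any method errs by at
least half of this difference in one of them.

For the proof, let $\phi$ be a free complex scalar of mass $M$. Let $Y$ be an
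independent generalised free scalar field~\cite{greenberg}, with a finite mass
measure $\sigma(dm)$ supported in $I=[m_*-b,m_*+b]\subset(m_0,\infty)$. The
fields $\Phi=\phi^\dagger$ and $J^\mu=\phi\,\partial^\mu Y$ satisfy
(H1)--(H3). With a suitable normalisation of $\sigma$,
\begin{equation}\label{model}
W^{\mu\nu}(p)=\int\sigma(dm)\,p^\mu p^\nu\,\theta(p^0)\,\delta(p^2-m^2),\qquad
\|W\|\le C\|\sigma\| .
\end{equation}
Thus $\cO=\int\kappa\,d\sigma$, where $\kappa=\kappa[p^\mu p^\nu/2p^0]$.

Conservation of the lepton current gives
\[
L_{\mu\nu}p^\mu p^\nu=2\left[2(\ell\cdot P)(k\cdot P)-M^2\,\ell\cdot k\right].
\]
The angular average of $k$ is $(s-m^2)R/2s$, so the average of this expression
is $ME(s-m^2)$. For the spectrum we find
\[
\kappa(m)=G_F^2|V|^2E^2\,\frac{(s-m^2)_+^2}{s}.
\]
In this model $h>0$, so all three kernels have the form (\ref{form}) with
$g(m_*)>0$.

Consider the even periodic function $f(\vartheta)=\kappa(m_*+b\cos\vartheta)$.
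It is piecewise smooth. Its first discontinuous derivative is $f^{(\alpha)}$,
which jumps by $D\ne0$ at $\pi/2$ and by $(-1)^{\alpha+1}D$ at $-\pi/2$.
Integration by parts gives its Fourier coefficients:
\begin{equation}\label{fl}
e^{il\pi/2}f_l=\frac{D}{2\pi}\,\frac{1+(-1)^{\alpha+1+l}}{(il)^{\alpha+1}}
+O(l^{-\alpha-2}).
\end{equation}
For a large integer $n$, take the modulated Fej\'er kernel
\[
Z(\vartheta)=\sum_{|l-2n|<n}\Big(1-\frac{|l-2n|}{n}\Big)\,e^{-il(\vartheta-\pi/2)} .
\]
It satisfies $\int|Z|\,d\vartheta/2\pi=1$, and it is orthogonal to
trigonometric polynomials of degree at most $n$. The non-zero leading terms in
eq.~(\ref{fl}) all have the same phase, so $|\int fZ\,d\vartheta|\ge cn^{-\alpha}$.

Map the real or the imaginary part of $Z\,d\vartheta/2\pi$ to the interval
$I$. We obtain a real measure $\nu$ such that
\[
\|\nu\|\le1,\qquad \int m^i\,\nu(dm)=0\quad(0\le i\le n),\qquad
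\Big|\int\kappa\,d\nu\Big|\ge c'n^{-\alpha}.
\]
Our two theories are those in which $\sigma$ is the positive or the negative
part of $\nu$. Both are multiplied by a fixed constant, so that $\|W\|\le1$.
Their correlators differ by that constant times
\[
\int\nu(dm)\,\frac{p^\mu p^\nu}{2p^0}\,e^{-tp^0},\qquad p^0=\sqrt{m^2+\vec p^{\,2}} .
\]
Choose an ellipse, with foci at the ends of $I$, on and inside which
${\rm Re}\,m^2>0$. There the integrand is analytic in $m$, and it is bounded
uniformly in $\vec p$ and $t\ge\tau$, because
${\rm Re}\,p^0\ge({\rm Re}\,m^2+\vec p^{\,2})^{1/2}$.

Bernstein's theorem~\cite{timan} states that such a function is approximated
on $I$ by a polynomial of degree $n$ to within $Cz^{-n}$, where $z>1$ depends
only on the ellipse. Since $\nu$ annihilates that polynomial, the correlators
differ by at most $Cz^{-n}$. Taking $n=\lceil\ln(C/\varepsilon)/\ln z\rceil$
proves the theorem.

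The tensor (\ref{model}) does not depend on the velocity of the meson, so
correlators of a moving meson cannot improve the result. The proof also holds
for $\alpha=0$, which describes a sharp cut on $m$. In that case there is no
uniform convergence at all. Since $k_+=m^2/M$ on the line $q^2=0$, this is why
we have treated the shape function only with weights that have some
smoothness.

Finally we show that positivity alone cannot reproduce Theorem 1.

\medskip\noindent{\bf Proposition 2.} {\it Suppose that, near some point with
$q^2=0$ and $q^0>0$, the matrix $W^{\mu\nu}$ has a density bounded below by
$c_1>0$ times the unit matrix. Then any bounds on $\Gamma$ which use only
positivity and the exact values of $G$ at $t=\tau,\dots,N\tau$, for all
$\vec p$, have width at least $c/N$.}
\medskip

For $\vec p$ in a small open set, write
\[
y=e^{-\tau p^0}=y_*+b\cos\vartheta,\qquad y_*=e^{-\tau(M-|\vec p|)},
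\]
with $b$ small and $0\le\vartheta\le\pi$. On this interval add to $W$ the unit
matrix times $\pm c_1\sin l\vartheta$, where $l$ is the first multiple of $4$
greater than $N$. Positivity is preserved. The change in $G(i\tau,\vec p)$ is
proportional to
\[
\int_0^\pi d\vartheta\,\sin l\vartheta\,\sin\vartheta\,(y_*+b\cos\vartheta)^{i-1},
\]
which vanishes for $1\le i\le N$.

By eq.~(\ref{step}), the change in $\Gamma$ at each $\vec p$ is
$\pm\int_0^{\pi/2}u(\vartheta)\sin l\vartheta\,d\vartheta$, with $u$ smooth and
$u(0)=0$. We have $u(\pi/2)>0$, because the diagonal elements of $q_\mu q_\nu$
sum to $2\vec p^{\,2}$ at the step. The integral equals
$-u(\pi/2)/l+O(l^{-2})$, and so has the same sign for every $\vec p$.
Integration over $\vec p$ gives two admissible tensors whose rates differ by at
least $c/N$, as claimed.

These perturbations oscillate rapidly along the mass shells. It is
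Proposition 1 that excludes them.

\section{Conclusions}

Locality and Lorentz covariance make the hadronic tensor smooth in the recoil
momentum at fixed invariant mass. Using this fact, we have expressed the lepton
spectrum, the rate above a lepton-energy cut and the total semileptonic rate
through finitely many values of a Euclidean correlator. The errors are of
order $N^{-2}$, $N^{-3}$ and $N^{-5}$, and the corresponding dependence on the
accuracy of the data is optimal within the stated axioms. This replaces the
leading-power unfolding of ref.~\cite{aglietti} by a statement valid at finite
quark mass, and it dispenses with the analyticity assumption used in later
extrapolations in the smearing width. Smoothly weighted photon spectra, and
structure functions of a spinless target at sharp $Q^2$, converge faster than
any power of $1/N$. The size of the constants in QCD remains to be determined.

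\end{document}
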